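\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ab}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}

\title{Homogeneous Riemannian manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lie groups that carry a left invariant metric of non-positive curvature were determined by Azencott and Wilson. We show that their list becomes strictly larger if one only asks for the absence of conjugate points. In every dimension $n\geq 6$ we construct a solvable Lie group which has a left invariant metric without conjugate points, and on which every left invariant metric has focal points. So a homogeneous space without conjugate points need not admit an invariant metric of non-positive curvature.

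We also prove that, among split solvable groups, the absence of focal points produces no new group. The obstructions come from the behaviour of Killing fields along homogeneous geodesics.
\end{abstract}

\maketitle

\section{Introduction}

A complete Riemannian manifold has \emph{no conjugate points} if a Jacobi field $J\not\equiv0$ along a geodesic vanishes at most once. It has \emph{no focal points} if, whenever $J(0)=0$, the derivative of $|J|^2$ is positive for $t>0$. Non-positive curvature implies the second property, and the second implies the first. For a fixed metric neither implication can be reversed, as Gulliver showed \cite{Gul}.

A harder question is whether a space without conjugate points always carries some other metric of non-positive curvature. For closed manifolds this was a long-standing problem (see \cite{CS}, \cite{IK}). A three-dimensional counterexample was recently given in \cite{OA}.

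In this paper we settle the homogeneous form of the problem. A simply connected homogeneous space $M=G/H$ without conjugate points is diffeomorphic to $\R^n$, so the question has to be asked equivariantly:

\smallskip
\centerline{\emph{Does $M$ carry a $G$-invariant metric of non-positive curvature?}}
\smallskip

\noindent
Homogeneous spaces of non-positive curvature are well understood by the work of Heintze \cite{Hei}, Alekseevskii \cite{Al} and Azencott and Wilson \cite{AW}. Much less is known under the weaker hypotheses. O'Sullivan \cite{OS} found conjugate points on non-abelian nilpotent groups, Druetta \cite{Dr} studied homogeneous spaces without focal points, and Heber \cite{Heb} classified the asymptotically harmonic Einstein ones. To our knowledge the question above was open. The answer is negative.

\begin{thmA}
For every $n\geq6$ there is a simply connected split solvable Lie group $G$ of dimension $n$ such that:

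{\rm (1)} $G$ has a left invariant metric without conjugate points.

{\rm (2)} Every left invariant metric on $G$ has focal points. In particular, none has non-positive curvature.
\end{thmA}

Here a solvable group is called \emph{split} if all eigenvalues of all $\ad X$, $X\in\g$, are real. Let $\g$ be split solvable and let $\n=[\g,\g]$. Consider the condition

\begin{itemize}
\item[(a)] There is $H_0\in\g$ such that all eigenvalues of $\ad H_0$ on $\n$ are positive.
\end{itemize}

\noindent
If it holds, $\ab=\ker\ad H_0$ is an abelian complement of $\n$ and a Cartan subalgebra. Adding up the generalized root spaces of $\ab$ that belong to proportional roots, we get $\n=\bigoplus_{\alpha\in\Sigma}V_\alpha$. The forms $\alpha\in\Sigma\subset\ab^*$ are pairwise linearly independent and positive on $H_0$. Let $V^0_\alpha$ be the space of those $X\in V_\alpha$ that commute with $V_\beta$ for all $\beta\neq\alpha$. We consider two more conditions, for all $\alpha\in\Sigma$.

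\begin{itemize}
\item[(b)] $\ker\alpha$ acts trivially on $V_\alpha$.
\item[(c)] $V_\alpha^0$ has an $\ab$-invariant complement in $V_\alpha$ on which $\ab$ acts diagonalizably.
\end{itemize}

\noindent
They do not depend on $H_0$, since the Cartan subalgebras of a solvable Lie algebra are conjugate.

\begin{thmB}
For a simply connected split solvable Lie group $G$ the following are equivalent.

{\rm (1)} $G$ has a left invariant metric of non-positive curvature.

{\rm (2)} $G$ has a left invariant metric without focal points.

{\rm (3)} $\g$ satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{thmB}

The equivalence of (1) and (3) is the split case of the theorem of Azencott and Wilson \cite{AW}. We obtain it again along the way. The new statement is that (2) implies (3). The groups of Theorem A satisfy (a) and (b), but not (c). Condition (a), on the other hand, is already forced by the absence of conjugate points.

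\begin{propC}
Let $G$ be a simply connected split solvable Lie group with a left invariant metric without conjugate points. Then {\rm (a)} holds. If moreover $\dim\ab=1$, or $\ab$ acts diagonalizably on $\n$, then $G$ has a left invariant metric of non-positive curvature.
\end{propC}

Our starting point is a method of Di Scala, Olmos and Vittone \cite{DOV}, developed for homogeneous spaces with nullity. They regard a Killing field as a Jacobi field along a homogeneous geodesic. If it stays bounded, it is parallel. If not, they pull it back by isometries, rescale it, and obtain in the limit a Killing field with special initial conditions. In their setting the geodesic lies in the nullity and the limit is a transvection. We have no nullity at our disposal, but both halves of the method survive. The rescaling argument gives (a), and the bounded Killing fields give (b) and the orthogonality of the $V_\alpha$.

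For such metrics the curvature can be made non-positive up to a single term, which is cubic near the flat $\exp\ab$ and changes sign. This term creates focal points unless it vanishes, and its vanishing yields (c). The main work is to show that, in our example, the same term does not create conjugate points. It cannot be controlled pointwise. We prove that its integral along any geodesic is controlled by the remaining terms of the index form.

\medskip
\noindent{\bf Open questions.} Let $G$ be a simply connected split solvable Lie group.
\begin{itemize}
\item[{\bf -}] Is the existence of a left invariant metric without conjugate points equivalent to (a) and (b)?
\item[{\bf -}] Is $6$ the smallest dimension in Theorem A?
\end{itemize}

The proofs of Theorems A, B and Proposition C are assembled in Section \ref{proofs}. The example is in Section \ref{example}, which depends only on Sections \ref{prel} and \ref{curv}.

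\section{Preliminaries and basic facts}\label{prel}

\subsection{The index form}
We write $K(v,\xi)=\langle R(v,\xi)\xi,v\rangle$ for arbitrary tangent vectors $v,\xi$. For a field $\xi$ along a geodesic segment with velocity $v$, let $\xi'$ be its covariant derivative and let
$$I(\xi)=\int\big(|\xi'|^2-K(v,\xi)\big)\,dt .$$
There are no conjugate points if and only if $I(\xi)>0$ for all $\xi\not\equiv0$ that vanish at both ends. In that case Jacobi fields minimize $I$ for given boundary values, and, if the manifold is simply connected, all geodesics minimize distance. For a Jacobi field $J$ that vanishes at the initial point, $I(J)$ is the final value of $\langle J,J'\rangle$. So, if there are no focal points,
\begin{equation}\label{free}
I(\xi)\geq0\quad\text{for every $\xi$ that vanishes at the initial point.}
\end{equation}

\subsection{Left invariant metrics}
From now on $G$ is a simply connected split solvable Lie group with a left invariant metric, and $\n=[\g,\g]$. Tangent vectors are identified with elements of $\g$ by left translation. For left invariant fields the Koszul formula reads
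\begin{equation}\label{koszul}
2\langle\nabla_XY,Z\rangle=\langle[X,Y],Z\rangle-\langle[Y,Z],X\rangle+\langle[Z,X],Y\rangle .
\end{equation}
In particular, $\exp tH$ is a geodesic if $H\perp\n$. The Killing field $X^*$ induced by $X\in\g$ has the value $\Ad(g^{-1})X$ at $g$. Since $2\nabla_{X^*}X^*=-\grad|X^*|^2$, its integral curve through a critical point of $|X^*|$ is a geodesic.

We need the known fact that $\n$ is distorted:
\begin{equation}\label{dist}
d(e,\exp tX)=O(\sqrt t)\quad\text{as }t\to+\infty,\qquad X\in\n .
\end{equation}
Indeed, let $\mathfrak h$ be a Cartan subalgebra and $\mathfrak r$ the last term of the lower central series of $\g$. Then $\n=[\mathfrak h,\mathfrak h]+\mathfrak r$. So $\exp tX=\exp(tX_1)\exp r(t)$, where $X_1\in[\mathfrak h,\mathfrak h]$ and $r(t)\in\mathfrak r$ is polynomial in $t$. The first factor has length $O(\sqrt t)$ in the nilpotent group $\exp\mathfrak h$. For the second one we use that $\exp\mathfrak r$ is the exponential radical of $G$, so that $d(e,\exp r)=O(\log(2+|r|))$ for $r\in\mathfrak r$ (see \cite{Gui}, \cite{Os}, \cite{Co}).

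\section{Killing fields along homogeneous geodesics}\label{killing}

\subsection{Rescaled Killing fields}

\begin{lema}\label{rescale}
If $G$ has no conjugate points, there is $c>0$ such that
$\big|\grad\log|X^*|\big|\geq c$ on $G$, for all $0\neq X\in\n$.
\end{lema}

\begin{proof}
Otherwise there are $X_j\in\n\setminus\{0\}$ and $g_j\in G$ such that the gradient of $\log|X_j^*|$ at $g_j$ tends to $0$. Pull $X_j^*$ back by the isometry $g_j$ and divide it by its length at $g_j$. We get the Killing fields induced by the unit vectors
$$Y_j=\Ad(g_j^{-1})X_j\,/\,|\Ad(g_j^{-1})X_j|\in\n .$$
A subsequence converges to a unit vector $Y\in\n$, and $e$ is a critical point of $|Y^*|$. Then $\exp tY$ is a geodesic, and so $d(e,\exp tY)=|t|$. This contradicts \eqref{dist}.
\end{proof}

\begin{prop}\label{conda}
If $G$ has no conjugate points, then {\rm (a)} holds.
\end{prop}

\begin{proof}
We may assume that $\n\neq0$. The group $G$ acts on $W=\n/[\n,\n]$ through the vector group $\g/\n$. Choose $X\in\n$ whose class has a non-zero component in every generalized weight space of $W$. Starting at $e$, follow the direction of $-\grad|X^*|$ with unit speed for time $t$. By Lemma \ref{rescale} we reach a point $g_t$ with
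$$d(e,g_t)\leq t,\qquad|\Ad(g_t^{-1})X|\leq e^{-ct}|X| .$$
Let $H_t\in\g/\n$ be the image of $g_t$, so that $|H_t|\leq t$. On the generalized weight space of a weight $\rho$, the map $\Ad(g_t^{-1})$ is $e^{-\rho(H_t)}$ times a unipotent map whose inverse is bounded by a polynomial in $t$. Hence $\rho(H_t)\geq ct-O(\log t)$ for every $\rho$.

For large $t$, any $H_0\in\g$ that represents $H_t$ has only positive eigenvalues on $W$. Since $\n$ is nilpotent, its eigenvalues on $\n$ are sums of these.
\end{proof}

\subsection{Bounded Killing fields}
In the absence of focal points bounded Jacobi fields are parallel (cf. \cite{Es}). We include the short proof of the case that we need.

\begin{lema}\label{bounded}
If $G$ has no focal points and $H\perp\n$, then $\ker\ad H\perp[H,\g]$.
\end{lema}

\begin{proof}
Let $[H,W]=0$. Along the geodesic $\exp tH$ the Killing field $W^*$ is a Jacobi field $J$ that coincides with the left invariant field $W$. So $J$ has constant length. On $[-L,0]$ put $f_L(t)=1+t/L$. Then $I(f_LJ)=|W|^2/L$.

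Let $\xi$ be a field that vanishes for $t\leq-1$. By \eqref{free} and the Cauchy--Schwarz inequality for the bilinear form $I$, we have $I(f_LJ,\xi)\to0$ as $L\to\infty$. But the limit is $\langle J'(0),\xi(0)\rangle$. So $\nabla_HW=0$. By \eqref{koszul} this means that $\langle[Z,H],W\rangle=0$ for all $Z\in\g$.
\end{proof}

If (a) and (b) hold, we call a left invariant metric \emph{adapted} if $\ab$ and the $V_\alpha$ are mutually orthogonal.

\begin{cor}\label{adapted}
If $G$ has no focal points, then {\rm (a)} and {\rm (b)} hold and, for a suitable $H_0$, the metric is adapted.
\end{cor}

\begin{proof}
Condition (a) follows from Proposition \ref{conda}. The eigenvalues of $\ad H_0$ depend only on $H_0$ modulo $\n$, so we may take $H_0\perp\n$. Then Lemma \ref{bounded} gives $\ab\perp[H_0,\g]=\n$.

Let $H\in\ker\alpha$. Then $\ad H$ is nilpotent on $V_\alpha$, and by Lemma \ref{bounded} its kernel and its image meet only in $0$. So it vanishes on $V_\alpha$, which proves (b). If $\beta\neq\alpha$, we can choose $H\in\ker\alpha$ with $\beta(H)\neq0$. Then $V_\beta\subset[H,\g]$ is perpendicular to $V_\alpha$.
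\end{proof}

\section{The curvature of adapted metrics}\label{curv}

In this section (a) and (b) hold and the metric is adapted. By (b) there is an endomorphism $E$ of $\n$ such that $\ad H=\alpha(H)E$ on $V_\alpha$, for $H\in\ab$. Its eigenvalues are positive. Let $S$ and $D$ be its symmetric and skew-symmetric parts. Let $S_H$ and $D_H$ be equal to $\alpha(H)S$ and $\alpha(H)D$ on $V_\alpha$.

Let $\bar\nabla$ be the Levi-Civita connection of $\exp\n$, and define $\sigma:\n\times\n\to\ab$ by $\langle\sigma(X,Y),H\rangle=\langle S_HX,Y\rangle$. For $H,H'\in\ab$ and $X,Y\in\n$, \eqref{koszul} gives
\begin{equation}\label{nabla}
\nabla_HH'=0,\quad\nabla_HX=D_HX,\quad\nabla_XH=-S_HX,\quad\nabla_XY=\bar\nabla_XY+\sigma(X,Y).
\end{equation}

\subsection{The defects}
We have $[V_\alpha,V_\alpha]\subset V_\alpha$. If $\alpha\neq\beta$, then $[V_\alpha,V_\beta]$ lies in the sum of those $V_\gamma$ for which
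$$\gamma=a\alpha+b\beta,\qquad a,b>0 .$$
We call such $(\alpha,\beta,\gamma)$ a \emph{triple}. In sums, $(\alpha,\beta,\gamma)$ and $(\beta,\alpha,\gamma)$ are counted only once. Let $B:V_\alpha\times V_\beta\to V_\gamma$ be the corresponding component of the bracket. Since every $\ad H$ is a derivation and $\alpha,\beta$ are linearly independent,
\begin{equation}\label{deriv}
B(EX,Y)=a\,EB(X,Y)=\tfrac ab\,B(X,EY).
\end{equation}
The \emph{defect} of the triple is the bilinear map
$$\Delta(X,Y)=B(SX,Y)-\tfrac ab\,B(X,SY).$$

\subsection{The curvature formula}
Let $v=h+y$ and $\xi=k+x$, with $h,k\in\ab$ and $x,y\in\n$. For $\lambda\in\ab^*$ put
$$q(\lambda)=\lambda(h)x-\lambda(k)y,\qquad P=\sum_\alpha q(\alpha)_\alpha,\qquad w=y\wedge x,$$
where the subscript $\alpha$ denotes the component in $V_\alpha$. In an orthonormal basis $\{X_i\}$ of $\n$ made of bases of the $V_\alpha$ we have $w_{ij}=y_ix_j-y_jx_i$, and
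\begin{gather}
w_{ij}q_l(\lambda)+w_{jl}q_i(\lambda)+w_{li}q_j(\lambda)=0,\qquad
w_{ij}y_l+w_{jl}y_i+w_{li}y_j=0,\label{pl1}\\
y_iq_j(\lambda)-y_jq_i(\lambda)=\lambda(h)w_{ij}.\label{pl2}
\end{gather}
Let $T=S^2+[S,D]$. Let $Q$ be the quadratic form on $\Lambda^2\n$ given by $Q(w)=\sum_r\langle(\Lambda^2S_{H_r})w,w\rangle$, where $\{H_r\}$ is an orthonormal basis of $\ab$.

\begin{lema}\label{formula}
Let $\eta$ be a bound for the structure constants of $\n$ in the basis $\{X_i\}$. Then
$$K(v,\xi)=-\langle TP,P\rangle-Q(w)+\Theta+O\big(\eta|P||w|+\eta^2|w|^2\big),$$
where
$$\Theta=2\sum_{\text{\rm triples}}\big\langle\Delta(y_\alpha,x_\beta)-\Delta(x_\alpha,y_\beta),\,q(\alpha)_\gamma\big\rangle .$$
The implied constant depends only on the dimension, on $\Sigma$, and on a bound for $E$.
\end{lema}

\begin{proof}
We evaluate the curvature operator on
$v\wedge\xi=h\wedge k+(h\wedge x+y\wedge k)+w$.
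By \eqref{nabla}, $R(H,H')=[D_H,D_{H'}]=0$, so the first summand plays no role. For $X\in V_\alpha$ we get $R(X,H)H'=-\alpha(H)\alpha(H')TX$, so the second summand contributes $-\langle TP,P\rangle$. By the Gauss equation, $w$ contributes $-Q(w)+O(\eta^2|w|^2)$.

It remains to find the mixed term. For $X,Y,Z\in\n$ define $C(X,Y;Z)\in\ab^*$ by
$$C(X,Y;Z)(H)=-\langle R(X,Y)H,Z\rangle=\langle\bar\nabla_XS_HY-\bar\nabla_YS_HX-S_H[X,Y],Z\rangle .$$
The mixed term is $2\sum_{i<j}\sum_lw_{ij}\,q_l\big(C(X_i,X_j;X_l)\big)$. If the three vectors lie in the same $V_\alpha$, then $C$ is a multiple of $\alpha$ and the summand is $O(\eta|P||w|)$. Otherwise $C$ vanishes, unless there is one vector in each of the three spaces of a triple.

So let $X_i\in V_\alpha$, $X_j\in V_\beta$, $X_l\in V_\gamma$, and put
$$c_1=\langle[SX_i,X_j],X_l\rangle,\quad c_2=\langle[X_i,SX_j],X_l\rangle,\quad c_3=\langle[X_i,X_j],SX_l\rangle .$$
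By \eqref{koszul},
\begin{gather*}
C(X_i,X_j;X_l)=\tfrac12(c_1\alpha+c_2\beta)-c_3\gamma,\\
C(X_j,X_l;X_i)=\tfrac12(c_3\gamma-c_2\beta),\qquad C(X_l,X_i;X_j)=\tfrac12(c_3\gamma-c_1\alpha).
\end{gather*}
By \eqref{pl1} we may add the same form $\lambda$ to all three without changing their joint contribution. With $\lambda=\frac12(c_1\alpha+c_2\beta-c_3\gamma)$ they become
$$c_1\alpha+c_2\beta-\tfrac32c_3\gamma,\qquad\tfrac12c_1\alpha,\qquad\tfrac12c_2\beta .$$
The first one equals $(c_1-\frac abc_2)\alpha$ modulo $\gamma$. So, up to $O(\eta|P||w|)$, the contribution is $2(c_1-\frac abc_2)\,w_{ij}\,q_l(\alpha)$. These terms add up to $\Theta$.
\end{proof}

\begin{nota}\label{positive}
Assume that $\langle\alpha,\beta\rangle>0$ for all $\alpha,\beta\in\Sigma$. If $E$ is diagonal in the basis $\{X_i\}$, with $EX_i=e_iX_i$ and $X_i\in V_{\alpha_i}$, then $T=E^2$ and
$Q(w)=\sum_{i<j}e_ie_j\langle\alpha_i,\alpha_j\rangle w_{ij}^2$.
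So $T$ and $Q$ are positive definite. They remain so if the matrix of $E$ is slightly perturbed.
\end{nota}

\subsection{Fields along geodesics}
Let $v(t)=h+y$ be the velocity of a geodesic and $\xi(t)=k+x$ a field along it. We write $\xi'=k'+x'$ for the covariant derivative, and use a dot for the ordinary derivative in $\g$. Since $S_hx-S_ky=SP$, we obtain from \eqref{nabla}
\begin{equation}\label{motion}
\begin{aligned}
\dot h&=-\sigma(y,y),&\qquad\dot y&=(S_h-D_h)y-\bar\nabla_yy,\\
\dot k&=k'-\sigma(y,x),&\dot x&=(S_h-D_h)x-\bar\nabla_yx+x'-SP .
\end{aligned}
\end{equation}

\section{Metrics without focal points}\label{focal}

In this section we normalize $\alpha(H_0)=1$ for all $\alpha\in\Sigma$, so that $E=\ad H_0$ on $\n$.

\begin{prop}\label{defects}
If an adapted metric has no focal points, then all its defects vanish.
\end{prop}

\begin{proof}
Fix $k\in\ab$ such that the numbers $\alpha(k)$, $\alpha\in\Sigma$, are pairwise distinct. Consider the cubic form on $\n$
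$$\Phi(y)=2\sum_{\text{triples}}\big(\beta(k)-\alpha(k)\big)\big(\gamma(k)-\alpha(k)\big)\,\langle\Delta(y_\alpha,y_\beta),y_\gamma\rangle .$$
Different triples involve different sets of three spaces. So it is enough to prove that $\Phi=0$.

Let $u\in\n$, and consider the geodesic with initial velocity $H_0+\tau u$, where $|\tau|$ is small. The vector $H_0$ is a rest point of the first line of \eqref{motion}, and the eigenvalues of the transpose $E^*$ are positive. By the usual estimate at a repelling rest point, there is $c>0$ such that for $t\leq0$
$$h=H_0+O(\tau^2),\qquad y=\tau e^{tE^*}u+O(\tau^2e^{ct}),\qquad y=O(|\tau|e^{ct}).$$
Along this geodesic let $\xi=k+x$, where $k$ is constant and $x_\alpha=\alpha(k)y_\alpha$. Then $P=O(|\tau|^3e^{ct})$ and $w=O(\tau^2e^{ct})$. Also $\dot x=(S_h-D_h)x+O(|y|^2)$, so \eqref{motion} gives $\xi'=O(\tau^2e^{ct})$. Finally,
$\Theta=\tau^3\Phi(e^{tE^*}u)+O(\tau^4e^{ct})$. By Lemma \ref{formula},
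$$\int_{-\infty}^0\big(|\xi'|^2-K(v,\xi)\big)dt=-\tau^3\int_{-\infty}^0\Phi(e^{tE^*}u)\,dt+O(\tau^4).$$
Since $\xi$ is bounded, the left hand side is the limit, as $L\to\infty$, of the index form of $(1+t/L)\xi$ on $[-L,0]$. So it is non-negative by \eqref{free}. As $\tau$ may have either sign, the integral on the right vanishes for all $u$. Replacing $u$ by $e^{sE^*}u$ and differentiating at $s=0$, we get $\Phi(u)=0$.
\end{proof}

\begin{lema}\label{condc}
If all defects of an adapted metric vanish, then {\rm (c)} holds.
\end{lema}

\begin{proof}
Since $E^*=2S-E$, the hypothesis and \eqref{deriv} give
$B(E^*X,Y)=\frac abB(X,E^*Y)$ for every triple. Hence $V_\alpha^0$ is invariant under $E$ and $E^*$, and so is its orthogonal complement $V^1_\alpha$ in $V_\alpha$. Moreover,
\begin{align*}
B(EE^*X,Y)&=a\,EB(E^*X,Y)=\tfrac{a^2}b\,EB(X,E^*Y)\\
&=\tfrac ab\,B(EX,E^*Y)=B(E^*EX,Y).
\end{align*}
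So $[E,E^*]$ maps $V_\alpha$ into $V^0_\alpha$, and therefore it vanishes on $V_\alpha^1$. Then $E$ is normal on $V^1_\alpha$ with real eigenvalues, and hence diagonalizable there.
\end{proof}

\begin{prop}\label{npc}
If {\rm (a)}, {\rm (b)} and {\rm (c)} hold, there is an adapted metric of non-positive curvature.
\end{prop}

\begin{proof}
Choose the inner product on $\ab$ so that $\langle\alpha,\beta\rangle>0$ for all $\alpha,\beta\in\Sigma$. For this it suffices to make $H_0$ very short. Let $V^1_\alpha$ be a complement as in (c), and declare it perpendicular to $V_\alpha^0$. On $V_\alpha^1$ declare a basis of eigenvectors of $E$ to be orthonormal. On $V_\alpha^0$ do the same with a Jordan basis, rescaled so that the matrix of $E$ is almost diagonal. By Remark \ref{positive}, $T$ and $Q$ are positive definite.

The map $S-E$ takes $V_\alpha$ into $V^0_\alpha$. So all defects vanish, by \eqref{deriv}. Now multiply the inner product on $\n$ by a large constant. This does not change the matrices of $E$, $T$ and $Q$ in the rescaled basis, and it makes $\eta$ as small as we wish. Then $K\leq0$ by Lemma \ref{formula}.
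\end{proof}

\section{The proof of the main results}\label{proofs}

\noindent{\it Proof of Theorem B.} It is clear that (1) implies (2). Corollary \ref{adapted}, Proposition \ref{defects} and Lemma \ref{condc} show that (2) implies (3). Proposition \ref{npc} shows that (3) implies (1). \qed

\medskip
\noindent{\it Proof of Proposition C.} The first assertion is Proposition \ref{conda}. In each of the two special cases (b) and (c) hold trivially, and so Proposition \ref{npc} applies. \qed

\medskip
\noindent{\it Proof of Theorem A.} In Section \ref{example} we construct a six-dimensional split solvable group $G_6$ that violates (c). By Theorem \ref{noconj} it has a left invariant metric without conjugate points. Let $G=G_6\times\R^{n-6}$. The product metric has no conjugate points, which proves (1). The Lie algebra of $G$ has the same spaces $V_\alpha$ as that of $G_6$, so it also violates (c). Then (2) follows from Theorem B. \qed

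\section{A six-dimensional example without conjugate points}\label{example}

Let $\ab$ be a Euclidean plane, let $\alpha,\beta$ be a basis of $\ab^*$ with $\langle\alpha,\beta\rangle>0$, and let $\gamma=\alpha+\beta$. Let $\n$ have the orthonormal basis $X_0,X_1,X_2,X_3$. For $\varepsilon,\eta>0$ we make the orthogonal sum $\g=\ab\oplus\n$ into a Lie algebra whose non-zero brackets are, for $H\in\ab$,
\begin{gather*}
[H,X_0]=\alpha(H)X_0,\qquad[H,X_1]=\alpha(H)(X_1+\varepsilon X_0),\\
[H,X_2]=\beta(H)X_2,\qquad[H,X_3]=\gamma(H)X_3,\qquad[X_1,X_2]=\eta X_3 .
\end{gather*}
Its isomorphism class does not depend on $\varepsilon$ and $\eta$. Let $G_6$ be the associated simply connected group.

Conditions (a) and (b) hold, and the metric is adapted, with
$$V_\alpha=\mathrm{span}\{X_0,X_1\},\qquad V_\beta=\R X_2,\qquad V_\gamma=\R X_3 .$$
Condition (c) fails, since $V_\alpha^0=\R X_0$ has no invariant complement in $V_\alpha$.

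\begin{teo}\label{noconj}
If $\varepsilon$ is small, and $\eta$ is small enough depending on $\varepsilon$, then $G_6$ has no conjugate points.
\end{teo}

There is only one triple, with $a=b=1$. Its defect is given by $\Delta(X_0,X_2)=\frac12\varepsilon\eta X_3$ and $\Delta(X_1,X_2)=0$. In the notation of Section \ref{curv}, put
$$z=q_3(\alpha),\qquad F_0=w_{02}\,z,\qquad F_1=w_{12}\,z .$$
Then
\begin{equation}\label{theta}
\Theta=\varepsilon\eta F_0 .
\end{equation}

Fix a unit speed geodesic on $[0,L]$, with velocity $v=h+y$, and a smooth field $\xi=k+x$ along it that vanishes at both ends. Put
$$\N=|\xi'|^2+|P|^2+|w|^2,\qquad m=(y_0^2+y_1^2+y_2^2)^{1/2}.$$
We want to bound the integral of $F_0$ by that of $\N$.

Since $\alpha,\gamma$ is a basis of $\ab^*$, there is $0<\delta<1$ such that $|\alpha|\geq4\delta$ on the closure of
$$\Omega=\{H\in\ab:\ |H|>\tfrac14,\ |\gamma(H)|<2\delta\}.$$
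On this closure $|\beta|\geq2\delta$, and $\alpha$ and $\beta$ have opposite signs. We assume that $\varepsilon\leq1$ and $\eta\leq\delta$. The constants $C$, and those implied by $O(\cdot)$, will depend only on $\ab,\alpha,\beta$. We abbreviate $\alpha(h(t))$ by $\alpha$, and likewise for $\beta$ and $\gamma$.

\subsection{Pointwise estimates}
By \eqref{koszul}, the components of $\bar\nabla_yx$ are
$$0,\qquad\eta y_3x_2+\tfrac\eta2w_{23},\qquad-\eta y_3x_1-\tfrac\eta2w_{13},\qquad\tfrac\eta2w_{12}.$$
So \eqref{motion} gives $\dot h=O(|y|^2)$ and
\begin{equation}\label{system}
\begin{aligned}
\dot y_0&=\alpha y_0,&\qquad\dot x_0&=\alpha x_0+r_0,\\
\dot y_1&=\alpha(y_1+\varepsilon y_0)-\eta y_3y_2,&\dot x_1&=\alpha(x_1+\varepsilon x_0)-\eta y_3x_2+r_1,\\
\dot y_2&=\beta y_2+\eta y_3y_1,&\dot x_2&=\beta x_2+\eta y_3x_1+r_2,\\
\dot y_3&=\gamma y_3,&\dot x_3&=\gamma x_3+r_3,
\end{aligned}
\end{equation}
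where $r_i=O(\sqrt\N)$. In particular, $y_3$ vanishes either identically or nowhere.

\begin{lema}\label{point}
The following estimates hold.

{\rm (i)} $mz=O(\sqrt\N)$, and $|y|F_i=O(\N)$ for $i=0,1$.

{\rm (ii)} $\dot z=\gamma z+O(\sqrt\N)$.

{\rm (iii)} $\dot F_0=2\gamma F_0+O(\N)$ and $\dot F_1=2\gamma F_1+\varepsilon\alpha F_0+O(\N)$.

{\rm (iv)} If $y_3\neq0$ and $u=y_0y_2/y_3$, then $\dot u=\eta y_0y_1$ and
$$\alpha\beta F_0=u\,(\gamma z-\alpha P_3)\,z+O(\N).$$
\end{lema}

\begin{proof}
By \eqref{pl2}, $y_iz=y_3P_i+\alpha w_{i3}$ for $i=0,1$. Since $z=P_3-q_3(\beta)$, we also get $y_2z=y_2P_3-y_3P_2-\beta w_{23}$. So $mz=O(\sqrt\N)$, and hence $mF_i=O(\N)$. By \eqref{pl1},
\begin{equation}\label{y3w}
y_3w_{ij}=O(m|w|)\qquad(i,j\leq2).
\end{equation}
So $y_3F_i=O(m|z||w|)=O(\N)$ as well. This proves (i).

Differentiating $z=\alpha(h)x_3-\alpha(k)y_3$ by means of \eqref{motion} and \eqref{system}, we obtain
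$$\dot z=\gamma z+\alpha(h)r_3-\alpha(k')y_3+\alpha\big(\sigma(y,\,y_3x-x_3y)\big).$$
The components of $y_3x-x_3y$ are the $w_{3i}$. This proves (ii).

From \eqref{system},
\begin{align*}
\dot w_{02}&=\gamma w_{02}+\eta y_3w_{01}+y_0r_2-y_2r_0,\\
\dot w_{12}&=\gamma w_{12}+\varepsilon\alpha w_{02}+y_1r_2-y_2r_1 .
\end{align*}
By \eqref{y3w}, the terms that contain $y_3$ or some $r_i$ are $O(m\sqrt\N)$. By (i) their products with $z$ are $O(\N)$. Together with (ii), this proves (iii).

The formula for $\dot u$ follows from \eqref{system}. Let $s=\alpha(h)\beta(k)-\beta(h)\alpha(k)$. Directly from the definitions,
$$\alpha\beta\,w_{02}=s\,y_0y_2+\alpha y_0P_2-\beta y_2P_0,\qquad s\,y_3=\gamma z-\alpha P_3 .$$
Multiplying the first identity by $z$ and using (i), we get (iv).
\end{proof}

\subsection{The integral estimate}

\begin{prop}\label{key}
$\displaystyle\Big|\,\varepsilon\int_0^LF_0\,dt\,\Big|\leq C\int_0^L\N\,dt$.
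\end{prop}

\begin{proof}
By Lemma \ref{point} (iii), $F_0$ is essentially a derivative where $\gamma$ is bounded away from $0$. The difficulty is that a geodesic may spend an arbitrarily long time near $\gamma=0$.

\smallskip
\emph{Step 1: localization.} Choose a smooth function $\phi:\ab\to[0,1]$, with compact support in $\Omega$, that equals $1$ where $|\gamma|\leq\delta$ and $\frac12\leq|H|\leq1$. Choose a smooth $\psi$ such that $\phi+2\gamma\psi=1$ for $\frac12\leq|H|\leq1$. We evaluate $\phi$ and $\psi$ at $h(t)$, so that $\dot\phi$ and $\dot\psi$ are $O(|y|^2)$. If $|h|<\frac12$, then $|y|>\frac12$ and $F_0=O(\N)$. So, by Lemma \ref{point} (i) and (iii),
$$F_0=\phi F_0+\tfrac d{dt}(\psi F_0)+O(\N)$$
on all of $[0,L]$. Therefore it suffices to prove that
\begin{equation}\label{goal}
\Big|\,\varepsilon\int_J\phi F_0\,\Big|\leq C\int_J\N
\end{equation}
for the closure $J$ of each component of $\{t:h(t)\in\Omega\}$. At each end of $J$ either $\phi$ or $\xi$ vanishes, so there will be no boundary terms.

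\smallskip
\emph{Step 2: a weight.} If $y_3\equiv0$, put $\chi=1$. Otherwise let $\kappa$ be the minimum of $m^2/|y_3|$ on $J$, attained at $t_0$, and put
$$\chi=\min\{1,\ \kappa/|y_3|\}.$$
In both cases $\chi$ is Lipschitz, and
\begin{equation}\label{chi}
\dot\chi\in\{0,-\gamma\chi\}\ \text{ almost everywhere},\qquad\chi y_3^2\leq m^2 .
\end{equation}
In particular, $\chi|y|^2z^2=O(\N)$ by Lemma \ref{point} (i). So Lemma \ref{point} (ii) gives
$$\tfrac d{dt}\big(\phi^2\gamma\chi z^2\big)=\phi^2\gamma\,(2\gamma\chi+\dot\chi)\,z^2+O\big(\phi\chi|\gamma z|\sqrt\N\big)+O(\N).$$
By \eqref{chi}, the first term on the right is at least $\phi^2\chi\gamma^2z^2$. Integrating and absorbing the second term, we obtain the Hardy type inequality
\begin{equation}\label{hardy}
\int_J\phi^2\chi\,\gamma^2z^2\leq C\int_J\N .
\end{equation}

\smallskip
\emph{Step 3: the term $\phi\chi F_0$.} Recall that $|\alpha|\geq4\delta$ on $J$. By Lemma \ref{point} (i), (iii) and \eqref{chi},
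$$\tfrac d{dt}\big(\phi\chi F_1/\alpha\big)=\varepsilon\,\phi\chi F_0+O\big(\phi\chi|\gamma z||w|\big)+O(\N).$$
So \eqref{hardy} implies that $|\varepsilon\int_J\phi\chi F_0|\leq C\int_J\N$. If $y_3\equiv0$, this is \eqref{goal}.

\smallskip
\emph{Step 4: the term $\phi(1-\chi)F_0$.} Now $y_3\neq0$. By \eqref{system},
$$\tfrac d{dt}(y_0^2+y_1^2-y_2^2)=2\alpha(y_0^2+y_1^2+\varepsilon y_0y_1)-2\beta y_2^2-4\eta y_1y_2y_3 .$$
On $J$ the functions $\alpha$ and $\beta$ have constant and opposite signs. So the right hand side has constant sign, and its absolute value is at least $(4\delta-2\eta)m^2\geq2\delta m^2$. Hence, for $t\in J$,
$$\Big|\int_{t_0}^tm^2\Big|\leq C\big(m^2(t)+m^2(t_0)\big).$$
We have $|u(t_0)|\leq\kappa$ and $m^2(t_0)=\kappa|y_3(t_0)|\leq\kappa$. Since $|\dot u|\leq m^2$, it follows that
$$|u|\leq C(\kappa+m^2)\qquad\text{on }J.$$
Then, by Lemma \ref{point} (iv) and (i),
$$|F_0|\leq C\kappa\big(|\gamma|z^2+|P||z|\big)+C\N .$$
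At the points where $\chi<1$ we have $\kappa=\chi|y_3|$. There, by \eqref{chi},
$$\phi\,\kappa|\gamma|z^2\leq\phi^2\chi\gamma^2z^2+m^2z^2,\qquad\kappa|z|\leq m|z| .$$
So $\phi(1-\chi)|F_0|\leq C(\phi^2\chi\gamma^2z^2+\N)$ on $J$. Together with \eqref{hardy} and Step 3, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noconj}]
All the inner products of $\alpha,\beta,\gamma$ are positive. By Remark \ref{positive} we can fix $0<\varepsilon\leq1$ so that $T$ and $Q$ are positive definite. These do not depend on $\eta$. So there is $c>0$, independent of $\eta$, such that
$$|\xi'|^2+\langle TP,P\rangle+Q(w)\geq c\,\N .$$
By Lemma \ref{formula}, \eqref{theta} and Proposition \ref{key},
$$I(\xi)\geq(c-C\eta)\int_0^L\N-\eta\,\Big|\,\varepsilon\int_0^LF_0\,\Big|\geq(c-C'\eta)\int_0^L\N .$$
The constants do not depend on the geodesic, on $L$, on $\xi$, or on $\eta\leq\delta$. For small $\eta$ we conclude that $I(\xi)\geq\frac c2\int_0^L|\xi'|^2$. This is positive unless $\xi\equiv0$. Hence there are no conjugate points.
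\end{proof}

\end{document}
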